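# THE EXACT MATCHING PRIORS FOR THE NORMAL CORRELATION COEFFICIENT

Claude

*Autonomous unpublished manuscript*

Berger and Sun showed that the right-Haar prior gives credible bounds with exact frequentist coverage for the bivariate normal correlation, and that no other prior in a certain two-parameter family does so. We determine all priors with this property, for each fixed sample size $n\ge3$, with no assumption of smoothness, invariance or absolute continuity. They are the mixtures of the two right-Haar priors and of explicit exponential tilts of them in the means. All of them yield Fisher's fiducial distribution and exhibit the marginalization paradox.

Exactness on a set of levels with an interior accumulation point already forces this form, whereas any single level can be matched without the paradox. In the $p$-variate model, a collection of partial correlations has a common exact matching prior if and only if it forms a star with at most $n-p+1$ edges.

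## 1. Introduction and prior distributions.

1.1. *Notation and problem statement.* Consider a sample of size $n\ge3$ from $N_2(\mu,\Sigma)$, with standard deviations $\sigma_1,\sigma_2$ and correlation $\rho\in(-1,1)$. The sufficient statistic is $X=(\bar x,S)$, where $S=(s_{ij})$ is the matrix of centered sums of squares and products. Put $r=s_{12}/\sqrt{s_{11}s_{22}}$.

A *prior* is any nonzero Borel measure on the parameter space whose posterior is proper for almost all data. A prior is *exact at level* $\alpha\in(0,1)$ for $\rho$ if some measurable choice $\rho_\alpha(X)$ of posterior $\alpha$-quantile satisfies
$$P(\rho<\rho_\alpha(X)\mid\mu,\Sigma)=\alpha\qquad\text{for all }(\mu,\Sigma).$$
It is *exact matching* if it is exact at every level. The same terms apply to other parameters. If $H(\cdot\mid X)$ is the posterior distribution function of $\rho$, then
$$\{H(\rho\mid X)<\alpha\}\subset\{\rho<\rho_\alpha(X)\}\subset\{H(\rho\mid X)\le\alpha\}.\tag{1}$$
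Thus exact matching means that $H(\rho\mid X)$ is uniformly distributed under every parameter value. Our problem is to find all such priors.

The two orderings of the coordinates give two right-Haar priors,
$$\pi_1=\frac1{\sigma_1^2(1-\rho^2)},\qquad \pi_2=\frac1{\sigma_2^2(1-\rho^2)},$$
written as densities with respect to $d\mu\,d\sigma_1\,d\sigma_2\,d\rho$. A star will mark a draw from the posterior, and $\gamma_s$ will denote a gamma variable with shape $s$ and scale 1.

1.2. *Matching and fiducial distributions.* Fisher's [7] fiducial distribution function for $\rho$ is $C(\rho\mid r)=P(R\ge r\mid\rho)$, where $R$ is the correlation of a fresh sample. Whether it is a posterior was studied by Geisser and Cornfield [8] and by Brillinger [2]. Building on Lindley [10], Brillinger showed that it does not arise from the density of $r$ and a prior on $\rho$ alone.

The closest earlier result is Theorem 2 of Berger and Sun [1]. It states that, among the priors $\sigma_1^{a-3}\sigma_2^{b-2}(1-\rho^2)^{b/2-2}$, exactly one is exact matching for $\rho$, namely $\pi_1$. Its posterior is $C$, so it exhibits the marginalization paradox of [3]. This left open whether some prior outside that family could match exactly and escape the paradox, for instance through a posterior that depends on more than $r$.

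Sufficient conditions for exact matching, or for a posterior to be fiducial, are given in [13] and [15]. Right-Haar priors for the multivariate normal model, their matching properties and their symmetrizations are studied in [14]. Asymptotic matching priors for $\rho$ are derived in [9]. Our contribution is necessity at a fixed sample size, where the differential equations of the asymptotic theory are unavailable.

For a single level, Müller and Norets [12] proved that coverage-inducing priors exist on finite parameter spaces. Duanmu, Roy and Smith [5] treated compact spaces, using modified credible regions. Theorem 2 below also passes through finite parameter sets, but concerns unmodified quantiles on a noncompact space.

1.3. *The resulting priors.* Table 1 summarizes the bivariate results. Priors are identified up to a constant factor, and $c_1,c_2\ge0$ are not both zero.

TABLE 1. *Exact matching priors for $\rho$ under further requirements*

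| Further requirement | Priors |
|---|---|
| None | the mixtures (5) |
| Constant in $\mu$ | $c_1\pi_1+c_2\pi_2$ |
| Exact matching for two sample sizes | $c_1\pi_1+c_2\pi_2$ |
| Constant in $\mu$, symmetric in the coordinates | $\pi_1+\pi_2$ |
| Constant in $\mu$, exact matching for $\sigma_1$ | $\pi_1$ |
| Exact matching for $\sigma_1$ and $\sigma_2$ | none |
| No marginalization paradox for $\rho$ | none |

## 2. Marginal densities and posteriors.

It is convenient to work in the canonical bivariate regression model. Here $Y$ is a $2\times q$ normal matrix with mean $\xi$ and independent columns of covariance $\Sigma$. Independently, $S$ is Wishart with scale $\Sigma$ and an integer number $d\ge2$ of degrees of freedom. Set $k=(d-1)/2$. Section 1 is the case $q=1$, $d=n-1$, $Y=\sqrt n\,\bar x$, $\xi=\sqrt n\,\mu$. Define
$$m_\pi(Y,S)=\int|\Sigma|^{-(d+q)/2}\exp\{-\tfrac12\operatorname{tr}\Sigma^{-1}[S+(Y-\xi)(Y-\xi)']\}\,d\pi .$$
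The function $C$ is determined by the representation ([1], Section 5.2)
$$\frac R{\sqrt{1-R^2}}=\frac{Z+\sqrt{\chi^2_d}\,\rho/\sqrt{1-\rho^2}}{\sqrt{\chi^2_{d-1}}},\tag{2}$$
where $Z$ is standard normal and the three variables on the right are independent.

FACT 1. (a) *For every prior, $m_\pi$ is everywhere finite, positive and analytic, and it determines $\pi$.*

(b) *For a $2\times q$ matrix $t$, the prior $\pi_{i,t}=\exp\{\operatorname{tr}(t'\xi-\frac12t'\Sigma t)\}\,\pi_i$ has*
$$m(Y,S)=c\,e^{\operatorname{tr}t'Y}\,|S|^{-k}/s_{ii},\tag{3}$$
*with $c$ depending only on $(d,q)$. Its posterior for $\Sigma$ does not depend on $t$ or $Y$, and its posterior for $\rho$ is $C(\cdot\mid r)$.*

(c) *For a measure $h$ on $(-1,1)$, the measure $\pi_h=d\xi\,d\sigma_1\,d\sigma_2\,h(d\rho)/(\sigma_1\sigma_2)$ gives $\rho$ the unnormalized posterior*
$$c\,(s_{11}s_{22})^{-d/2}(1-\rho^2)^{d/2}I(\rho r)\,h(d\rho),\qquad I(x)=\int_0^\infty(\cosh w-x)^{-d}\,dw.\tag{4}$$

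For (a), note that $m_\pi$ is a Laplace transform in the coordinates $(Y,S+YY')$, which range over an open convex set. It is finite on a dense subset, hence everywhere by convexity.

For (b), integration over $\xi$ produces the factor $e^{\operatorname{tr}t'Y}$ and leaves the right-Haar posterior of [1], Section 2.2. Integration in the Cholesky coordinates used there gives a constant times $s_{11}^{-(d+1)/2}(|S|/s_{11})^{-k}$, which proves (3). Comparing formula (18) of [1] with (2) identifies the posterior of $\rho$.

For (c), substitute $s_{11}/\sigma_1^2=ze^{w}$ and $s_{22}/\sigma_2^2=ze^{-w}$. The density of $r$, as a function of $\rho$, is proportional to $(1-\rho^2)^{d/2}I(\rho r)$, and it has monotone likelihood ratio ([11], Section 5.1). So (4) is also the posterior obtained from $r$ alone and the prior $h$.

## 3. Exact matching priors.

The proofs of the results in this section are given in Section 4.

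3.1. *The bivariate model.*

THEOREM 1. *Fix $n\ge3$. For a prior $\pi$, the following are equivalent.*

(a) *The set of levels at which $\pi$ is exact for $\rho$ has an accumulation point in $(0,1)$.*

(b) *$\pi$ is exact matching for $\rho$.*

(c) *The posterior of $\rho$ is $C(\cdot\mid r)$ for all data.*

(d) *$\pi$ has density*
$$\frac1{1-\rho^2}\sum_{i=1}^2\frac1{\sigma_i^2}\int_{\mathbb R^2}\exp\Big\{t'\mu-\frac{t'\Sigma t}{2n}\Big\}\,\nu_i(dt),\tag{5}$$
*where $\nu_1,\nu_2$ are measures, not both zero, with $\int e^{t'x}\nu_i(dt)<\infty$ for all $x\in\mathbb R^2$.*

COROLLARY 1. *Let $\pi$ be exact matching for $\rho$.*

(a) *If $\pi$ is constant in $\mu$, or is also exact matching for a second sample size, then $\pi=c_1\pi_1+c_2\pi_2$.*

(b) *$\pi$ is exact matching for $\sigma_1$ if and only if $\nu_2=0$, and for $\sigma_2$ if and only if $\nu_1=0$. Hence no prior is exact matching for all of $\sigma_1,\sigma_2,\rho$.*

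(c) *$\pi$ exhibits the marginalization paradox: the posterior of $\rho$ depends only on $r$, but cannot be obtained from the density of $r$ and any measure on $\rho$.*

3.2. *Matching at one level.* Condition (a) of Theorem 1 cannot be weakened to a single level. At a single level the conflict in Corollary 1(c) also disappears.

THEOREM 2. *For every $n\ge3$ and $\alpha\in(0,1)$, there is a measure $h$ on $(-1,1)$ such that $\pi_h$ is a prior and, for all data, its unique posterior $\alpha$-quantile for $\rho$ is the $\alpha$-quantile of $C(\cdot\mid r)$. This prior is exact at level $\alpha$ and has no marginalization paradox for $\rho$.*

3.3. *Regression and partial correlations.* Theorem 1 will be deduced from the following more general statement.

THEOREM 3. *In the canonical model, conditions (a)–(c) of Theorem 1 are equivalent to one another and to each of the following.*

(d) *$\pi=\sum_{i=1}^2\int\pi_{i,t}\,\nu_i(dt)$ for measures $\nu_i$ with everywhere finite moment generating functions.*

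(e) *For some functions $a_1,a_2\ge0$,*
$$m_\pi(Y,S)=|S|^{-k}\Big\{\frac{a_1(Y)}{s_{11}}+\frac{a_2(Y)}{s_{22}}\Big\}.$$

Now take a sample of size $n>p$ from $N_p(\mu,\Sigma)$, and let $m_\pi(\bar x,S)$ be the integrated likelihood. Let $\rho_{ij\cdot}$ be the partial correlation of coordinates $i$ and $j$ given all the others. Write $S_{(i)}$ for $S$ with row and column $i$ deleted.

THEOREM 4. (a) *A prior is exact matching for $\rho_{12\cdot}$ if and only if*
$$m_\pi=|S|^{-(n-p)/2}\Big\{\frac{a_1}{|S_{(2)}|}+\frac{a_2}{|S_{(1)}|}\Big\},\tag{6}$$
*where $a_1,a_2\ge0$ are functions of $(\bar x,S)$ not involving $s_{11},s_{12},s_{22}$. The posterior of $\rho_{12\cdot}$ is then Fisher's distribution for sample size $n-p+2$, based on the sample partial correlation.*

(b) *Let $E$ be a nonempty set of pairs $\{i,j\}$. Some prior is exact matching for every $\rho_{ij\cdot}$ with $\{i,j\}\in E$ if and only if all pairs in $E$ share one index and $|E|\le n-p+1$. In particular, for $p\ge3$ no prior is exact matching for all these partial correlations.*

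These results do not classify the priors that are exact at finitely many given levels. Nor do they cover ordinary correlations when $p\ge3$.

## 4. Proofs.

4.1. *Three lemmas.* The first is the classical argument that similar tests have Neyman structure.

LEMMA 1. *Let $T$ be a complete statistic with positive densities on an open set $\mathcal T$. Let $\zeta$ be uniform on $(0,1)$ and independent of $T$ under every parameter value. Let $g(T,\zeta)$ be continuous, and nondecreasing in $\zeta$. Suppose an event $D$ determined by $(T,\zeta)$ satisfies $\{g<\alpha\}\subset D\subset\{g\le\alpha\}$ and always has probability $\alpha$. Then $g(T,\alpha)=\alpha$ on $\mathcal T$.*

PROOF. Completeness gives $P(D\mid T)=\alpha$ almost everywhere. This probability exceeds $\alpha$ when $g(T,\alpha)<\alpha$, and is below $\alpha$ when $g(T,\alpha)>\alpha$. Continuity removes the null set. □

Let $\kappa$ be the density of $W_0=\sqrt{2\gamma_k}\,Z$, with independent factors, so that $Ee^{rW_0}=(1-r^2)^{-k}$. It is symmetric, and smooth and strictly decreasing on $(0,\infty)$. For $k\ge1$ it is bounded and continuous. For $k=1/2$ it is a multiple of the Bessel function $K_0(|w|)$, which has a logarithmic singularity at zero. In both cases dominated convergence gives, for $c,\ell>0$,
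$$\int_0^\infty e^{-cz}\,\frac{\kappa(\ell\varepsilon z)}{\kappa(\varepsilon)}\,dz\to\frac1c\qquad(\varepsilon\downarrow0).\tag{7}$$
The next lemma is proved by the Wiener–Hopf method.

LEMMA 2. *Suppose that, for $|r|<1$, $Ee^{rW}<\infty$ and*
$$\frac{E(e^{rW};W\le0)}{Ee^{rW}}=\frac{E(e^{rW_0};W_0\le0)}{Ee^{rW_0}}.$$
*Then $W$ has the law of $W_0$.*

PROOF. Put $L_-(z)=E(e^{zW};W\le0)$ and $L_+(z)=E(e^{zW};W>0)$. These are analytic on $\Re z>-1$ and $\Re z<1$, respectively. Define $l_\pm$ in the same way from $W_0$. The hypothesis gives $L_-l_+=L_+l_-$ on $(-1,1)$, hence on the strip $|\Re z|<1$.

For $\Re z\ge0$ and $z\neq0$, Fubini's theorem gives
$$\Re\{z\,l_-(z)\}=\int_0^\infty(1-\Re e^{-zw})|\kappa'(w)|\,dw\ge\int_1^2(1-\Re e^{-zw})|\kappa'(w)|\,dw>0.$$
By integration by parts, the last integral tends to $\kappa(1)-\kappa(2)>0$ as $|z|\to\infty$. Since $l_-(0)=1/2$, it follows that $|l_-(z)|\ge c/(1+|z|)$ on $\Re z\ge0$ for some $c>0$. The same bound holds for $l_+$ on $\Re z\le0$.

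The functions $L_-/l_-$ on $\Re z\ge0$ and $L_+/l_+$ on $\Re z\le0$ therefore join to form an entire function. The numerators are bounded by 1, so it grows at most linearly and is affine. It is nonnegative on the real line, so it is constant. The constant is 1 because $L_-(0)=l_-(0)$. □

The third lemma is a special case of Deny's theorem [4]; see also [6].

LEMMA 3. *Let $\omega$ be a finite measure on $\mathbb R$ with a positive density, and suppose that $\int e^{\beta z}\omega(dz)=1$ has exactly two real roots $\beta_1,\beta_2$. Then every continuous $g\ge0$ satisfying $g(\tau)=\int g(\tau+z)\,\omega(dz)$ for all $\tau$ is a nonnegative combination of $e^{\beta_1\tau}$ and $e^{\beta_2\tau}$.*

4.2. *Proof of Theorem 3.* Fact 1(b) gives (d)⇒(c), and (c)⇒(b)⇒(a) is immediate. Steps 1–4 prove (a)⇒(e), using the coverage at $\rho=0$, as $\rho\to1$, and as $\rho\to0$. Step 5 proves (e)⇒(d).

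Let $\mathcal A$ be the set of levels in (a). Put $u=s_{11}/2$, $v=s_{22}/2$ and $T=(Y,u,v)$, so that the data are $(T,r)$. Write $F(r)=C(0\mid r)$. This is a decreasing analytic bijection from $(-1,1)$ to $(0,1)$.

*Step 1: coverage at $\rho=0$.* With $\Omega^*=(\Sigma^*)^{-1}=(\omega_{ij}^*)$, define
$$U=u\omega^*_{11},\qquad V=v\omega^*_{22},\qquad W=-2\sqrt{uv}\,\omega^*_{12}.$$
Then $\rho^*=W/(2\sqrt{UV})$ and $\frac12\operatorname{tr}\Omega^*S=U+V-rW$. Let $E_T$ denote posterior expectation at the data $(T,0)$. The posterior at $(T,r)$ is obtained from it by tilting with $e^{rW}$, so
$$\frac{m_\pi(T,r)}{m_\pi(T,0)}=E_Te^{rW},\qquad H(0\mid T,r)=\frac{E_T(e^{rW};W\le0)}{E_Te^{rW}}.$$
The last function is analytic and nonincreasing in $r$.

When $\rho=0$, the statistic $T$ is complete and $F(r)$ is uniform and independent of $T$. By (1) and Lemma 1, $H(0\mid T,r)=F(r)$ whenever $F(r)\in\mathcal A$. By analyticity this holds for all $r$.

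The same identity holds under $\pi_1$, for which $W$ has the law of $W_0$ by (3). Lemma 2 now gives $E_Te^{rW}=(1-r^2)^{-k}$. Hence, for a positive continuous function $G$,
$$m_\pi(Y,S)=|S/2|^{-k}G(Y,u,v).\tag{8}$$

*Step 2: coverage as $\rho\to1$.* We show that
$$G(Y,su,sv)=s^{-1}G(Y,u,v)\qquad(s>0).\tag{9}$$

We first find the limit of the posterior. Write $S/2=BB'$, where $B$ has rows $(\sqrt u,0)$ and $(r\sqrt v,\sqrt{v(1-r^2)})$, and put $\Psi=B'\Omega^*B=(\psi_{ij})$. Direct calculation gives
$$\frac{1-\rho^{*2}}{1-r^2}=\frac{|\Psi|}{\psi_{22}\{r^2\psi_{22}-2r\sqrt{1-r^2}\,\psi_{12}+(1-r^2)\psi_{11}\}}.\tag{10}$$
Let $\Lambda$ be symmetric with $I_2+\Lambda$ positive definite. By (8), the posterior expectation of $e^{-\operatorname{tr}\Lambda\Psi}$ is $|I_2+\Lambda|^{-k}G(Y,u',v')/G(T)$, where $u',v'$ are the diagonal entries of $B(I_2+\Lambda)B'$. If the data converge to $(T,1)$, this tends to
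$$|I_2+\Lambda|^{-k}g_T(\Lambda_{11}),\qquad g_T(s)=G(Y,(1+s)u,(1+s)v)/G(T).$$
So $\Psi$ converges in law to a nonnegative definite matrix with this Laplace transform.

Tilt the limiting law by $e^{-s\psi_{11}}$, where $s>-1$. The transform shows that, under the tilted law, $\psi_{22}\sim\gamma_k$ and $\psi_{12}\mid\psi_{22}\sim N(0,\psi_{22}/(2+2s))$. Dividing this joint density by the one for $s=0$ yields
$$E(e^{-s\psi_{11}}\mid\psi_{12},\psi_{22})=(1+s)^{1/2-k}g_T(s)\,e^{-s\psi_{12}^2/\psi_{22}}.$$
Thus, in the limit, $A=\psi_{11}-\psi_{12}^2/\psi_{22}\ge0$ is independent of $\psi_{22}$, and
$$Ee^{-sA}=(1+s)^{1/2-k}g_T(s).\tag{11}$$
The ratio (10) converges in law to $A/\gamma_k$, with independent numerator and denominator.

Put $K(t\mid T)=P(A/\gamma_k\le t)$ for $t>0$. It is continuous in $(t,T)$. As a function of $t$ it is either strictly increasing or identically 1. It is also analytic in $t$, because $z\mapsto P(\gamma_k\ge z)$ has a bounded analytic extension to $|\arg z|<\pi/4$.

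Next we take the limit in the sampling distribution. Fix $\xi$, $\sigma_1=\sigma$ and $\sigma_2=\lambda\sigma$. Realize the data as $Y=\xi+DZ$ and $S=DS^0D'$, where $D$ is the lower Cholesky factor of $\Sigma$, $Z$ is a standard normal matrix and $S^0$ is standard Wishart. Put $b=\sigma^2|S^0|/(2s^0_{11})$. As $\rho\uparrow1$, almost surely,
$$r\to1,\qquad T\to T_\infty=(\xi+\sigma(1,\lambda)'z,\;u,\;\lambda^2u),\qquad\frac{1-\rho^2}{1-r^2}\to\frac ub.$$
Here $z$ is the first row of $Z$, and $z$, $u\sim\sigma^2\gamma_{k+1/2}$ and $b\sim\sigma^2\gamma_k$ are independent. By Step 1 the posterior probability of $\rho^*>0$ tends to 1. Therefore
$$H(\rho\mid X)\to H_\infty=1-K(u/b\mid T_\infty).$$
Conditioning on $T_\infty$ shows that $H_\infty$ has no atom in $(0,1)$. So (1) gives $P(H_\infty<\alpha)=\alpha$ for $\alpha\in\mathcal A$.

Fix $\lambda$ and $\xi^0$, and let $\xi=\xi^0+(1,\lambda)'\beta$, with the row vector $\beta$ and $\sigma$ free. In this family $(\beta+\sigma z,\,u+b)$ is complete. It is independent of $u/b$, whose distribution function $K^\circ$ is that of $\gamma_{k+1/2}/\gamma_k$.

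To apply Lemma 1 we need monotonicity. For fixed $Y$ and $v=\lambda^2u$, (11) says that $A/u$ has Laplace transform $w(u+s)/w(u)$, where $w(u)=u^{1/2-k}G(Y,u,\lambda^2u)$. Increasing $u$ thus tilts the law of $A/u$ by a decreasing exponential, which makes it stochastically smaller. Consequently $K(u/b\mid T_\infty)=P(A/u\le\gamma_k/b)$ is nondecreasing in $u$ and nonincreasing in $b$.

Lemma 1, with $\zeta=1-K^\circ(u/b)$, gives $K(t\mid T)=K^\circ(t)$ whenever $1-K^\circ(t)\in\mathcal A$. This holds for every $T$, since $\lambda$ and $\xi^0$ are arbitrary. By analyticity it holds for all $t>0$. The characteristic function of $\log\gamma_k$ has no zeros, so $A\sim\gamma_{k+1/2}$. Then (11) gives $g_T(s)=1/(1+s)$, which is (9).

*Step 3: coverage as $\rho\to0$.* Suppress $Y$ and put $\Phi(u,v)=(uv)^{1/2-k}G(u,v)$. By (9), $\Phi$ is homogeneous of degree $-2k$. For $a,b>-1$ let
$$\phi_T(a,b)=\frac{\Phi((1+a)u,(1+b)v)}{\Phi(u,v)},\qquad\ell=\sqrt{(1+a)(1+b)}.$$
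By (8), $E_Te^{-aU-bV+cW}=\phi_T(a,b)\,\ell^{-1}(1-c^2/\ell^2)^{-k}$ for $|c|<\ell$. Equivalently,
$$E_T(e^{-aU-bV};W\in dw)=\phi_T(a,b)\,\kappa(\ell w)\,dw.\tag{12}$$

Put $\delta=\varepsilon\kappa(\varepsilon)$, which tends to zero with $\varepsilon$. Let $M_\varepsilon$ be $\delta^{-1}$ times the law of $(U,V,W/\varepsilon)$ under $E_T$, restricted to $W>0$. Call its coordinates $(x,y,z)$. By (7) and (12),
$$\int e^{-ax-by-cz}\,dM_\varepsilon\to\phi_T(a,b)/c\qquad(a,b>-1,\ c>0).$$
By the continuity theorem, $\phi_T$ is the Laplace transform of a nonnegative random vector $(U_0,V_0)$. Let $M$ be the product of its law with Lebesgue measure in $z>0$. The same theorem shows that
$$e^{(x+y)/2-z/4}M_\varepsilon\to e^{(x+y)/2-z/4}M$$
weakly, as finite measures. Their total masses do not depend on $T$, since $\phi_T(-\frac12,-\frac12)=2^{2k}$.

Now set
$$\Delta_\varepsilon=H(\varepsilon\mid T,r)-F(r)=\delta\,(1-r^2)^k\int_{z\le2\sqrt{xy}}e^{r\varepsilon z}\,dM_\varepsilon.$$
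On the region of integration $z\le x+y$, so the weight $e^{(x+y)/2-z/4}$ is at least $e^{z/4}$. The boundary of the region is $M$-null. Hence $0\le\Delta_\varepsilon\le c_0\delta$ for small $\varepsilon$, with $c_0$ independent of the data. Moreover, for each $T$ and uniformly in $r$,
$$\Delta_\varepsilon/\delta\to2(1-r^2)^kJ(T),\qquad J(T)=E\sqrt{U_0V_0}.\tag{13}$$
Homogeneity gives $U_0+V_0\sim\gamma_{2k}$. Since $\phi_T$ is continuous in $T$, the function $J$ is bounded and continuous.

Fix $\alpha\in\mathcal A$ and $(\xi,\sigma_1,\sigma_2)$, and let $P_\varepsilon$ be the sampling law with $\rho=\varepsilon$. Put $\zeta=F(r)$ and $r_\alpha=F^{-1}(\alpha)$. By (1),
$$P_\varepsilon(\zeta<\alpha<\zeta+\Delta_\varepsilon)\le P_\varepsilon(\zeta<\alpha)-\alpha\le P_\varepsilon(\zeta<\alpha\le\zeta+\Delta_\varepsilon).$$
For fixed $T$, both outer events confine $\zeta$ to $[\alpha-c_0\delta,\alpha]$. By (13), both have Lebesgue measure $\delta\{2(1-r_\alpha^2)^kJ(T)+o(1)\}$ in $\zeta$.

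The joint density of $(T,\zeta)$ is continuous in $(\varepsilon,\zeta)$. For $\varepsilon\le1/2$ it is bounded by a constant times the density for covariance $\frac32\operatorname{diag}(\sigma_1^2,\sigma_2^2)$, which does not involve $\zeta$. Dominated convergence therefore gives
$$\lim_{\varepsilon\downarrow0}\frac{P_\varepsilon(\zeta<\alpha)-\alpha}{\delta}=2(1-r_\alpha^2)^k\int J(T)\,dP_0.$$

The left side does not involve the prior. For $\pi_1$ we have $G\propto1/u$, so $U_0\sim\gamma_{k+1/2}$ and $V_0\sim\gamma_{k-1/2}$ independently, with $\gamma_0=0$. Its function $J$ is thus a constant $J_k$, where
$$J_{1/2}=0,\qquad J_k=\frac{\Gamma(k+1)\Gamma(k)}{\Gamma(k+\frac12)\Gamma(k-\frac12)}\quad(k\ge1).$$
So $\int J\,dP_0=J_k$ for every $(\xi,\sigma_1,\sigma_2)$, and completeness gives $J\equiv J_k$.

*Step 4: solving for $G$.* Fix $Y$. By Step 3, $\Phi(u,v)=\int e^{-ux-vy}\,df$ for a measure $f$ on $[0,\infty)^2$, and $J\equiv J_k$ reads
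$$\sqrt{uv}\int\sqrt{xy}\,e^{-ux-vy}\,df=J_k\Phi(u,v).\tag{14}$$
If $k=1/2$, then $f$ is carried by the two axes and $G=\Phi$. Hence $G(u,v)=G(u,\infty)+G(\infty,v)-G(\infty,\infty)$. By (9), this is a nonnegative combination of $1/u$ and $1/v$.

Let $k\ge1$. Apply (14) at $(su,tv)$, divide by $\{s(s-1)t(t-1)\}^{1/2}$ and integrate over $s,t>1$. This gives
$$\int_{xy>0}e^{-ux-vy}\,df=\frac{J_k}{\Gamma(\frac12)^2}\int_1^\infty\!\!\int_1^\infty\frac{\Phi(su,tv)\,ds\,dt}{\sqrt{s(s-1)t(t-1)}}.$$
If $f$ charged $\{y=0\}$, the integral in $t$ would diverge, and likewise for the other axis. The left side is finite, so it equals $\Phi(u,v)$.

Write $\Phi=(uv)^{-k}g(\log(u/v))$. The equation becomes $g(\tau)=\int g(\tau+z)\,\omega(dz)$, where $z=\log(s/t)$ and $\omega$ has a positive density. In terms of the beta function,
$$\int e^{\beta z}\omega(dz)=\frac{J_k}{\Gamma(\frac12)^2}\,\mathrm B(\tfrac12,k-\beta)\,\mathrm B(\tfrac12,k+\beta)\qquad(|\beta|<k),$$
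and the integral is infinite for $|\beta|\ge k$. This function is strictly convex and equals 1 at $\beta=\pm\frac12$. By Lemma 3, $G=(uv)^{-1/2}g(\log(u/v))$ is again a nonnegative combination of $1/u$ and $1/v$. This proves (e).

*Step 5: recovering the prior.* Let $Q_N=\operatorname{diag}(N,N^2)$. By the definition of $m_\pi$, the function
$$Y\mapsto N^{3k+1}m_\pi(Y,Q_N-YY')$$
is the moment generating function of a finite positive measure, on the set where $Q_N-YY'$ is positive definite. By (e) it converges to $a_1(Y)$ for every $Y$.

If $a_1(0)>0$, the continuity theorem shows that $a_1$ is itself such a function. If $a_1(0)=0$, the Cauchy–Schwarz inequality gives $a_1(Y)^2\le a_1(0)a_1(2Y)=0$. The same argument applies to $a_2$. By (3), $m_\pi$ equals the marginal density of a prior as in (d). Fact 1(a) completes the proof. □

4.3. *Proofs of Theorem 1 and Corollary 1.* Theorem 1 is Theorem 3 with $q=1$, after rescaling $t$ by $\sqrt n$. For the corollary, write $a_i(x)=\int e^{t'x}\nu_i(dt)$.

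(a) If $\pi$ is constant in $\mu$, then $m_\pi$ does not depend on $\bar x$. So each $a_i$ is constant and each $\nu_i$ is carried by $\{0\}$.

Suppose instead that $\pi$ has representations (5) for two sample sizes. Both densities are continuous, so they agree everywhere. Replace $\Sigma$ by $\varepsilon\Sigma$, multiply by $\varepsilon$ and let $\varepsilon\to0$. This recovers $a_1(\mu)/\sigma_1^2+a_2(\mu)/\sigma_2^2$, so the two representations have the same $\nu_i$. But (5) is strictly increasing in $n$ unless both $\nu_i$ are carried by $\{0\}$.

(b) The posterior of $\Sigma$ is a mixture of those under $\pi_1$ and $\pi_2$, with weights proportional to $a_i(\bar x)/s_{ii}$. If $\nu_1=0$, then $s_{22}/\sigma_2^{*2}\sim\chi^2_{n-1}$, so $\pi$ is exact matching for $\sigma_2$.

Suppose $\nu_1\ne0$. Take $\mu=0$, $\rho=0$, $\sigma_2=1$ and let $\sigma_1\to0$. The weight of $\pi_1$ tends to 1 in probability. Under $\pi_1$, the posterior probability of $\{\sigma_2^*\le1\}$ is a function of $(s_{22},r)$, whose law does not involve $\sigma_1$. Exact matching for $\sigma_2$ would force this probability to be uniformly distributed. However, it is strictly smaller than the posterior probability of $\{\sigma_2^{*2}(1-\rho^{*2})\le1\}$, which is uniformly distributed by Theorem 5 of [1]. This is a contradiction. The statement for $\sigma_1$ follows by symmetry.

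(c) If a measure $h$ and the density of $r$ gave the posterior $C$, then $\pi_h$ would be exact matching. By (4), its marginal density is $(s_{11}s_{22})^{-d/2}$ times a function of $r$. This contradicts Theorem 3(e). □

4.4. *Proof of Theorem 2.* Let $c(r)$ be the $\alpha$-quantile of $C(\cdot\mid r)$. By (2), $c$ is an increasing homeomorphism of $(-1,1)$. For a probability measure $\Pi$ on $[-1,1]$, let $\Pi^r$ be the probability measure proportional to $I(\rho r)\Pi(d\rho)$. For $r'>r$, the ratio $I(\rho r')/I(\rho r)$ is nondecreasing in $\rho$. Being analytic and nonconstant, it is strictly increasing.

First take a grid $r_1<\dots<r_N$ and put $\rho_j=c(r_j)$. Let $g_j(\rho)$ be positive multiples of $I(\rho r_j)$, scaled successively so that $g_j(\rho_j)=g_{j-1}(\rho_j)$. For $1\le i\le N$ define
$$b_{ij}=(\mathbf 1\{i\le j\}-\alpha)\,g_j(\rho_i)\quad(1\le j<N),\qquad b_{i0}=b_{iN}=0.$$
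By the monotone ratio property, the $N\times N$ matrix $(b_{i,j-1}-b_{ij})$ has nonnegative off-diagonal entries. Its rows sum to zero. It is therefore the generator of a finite Markov chain and has a stationary distribution $(w_i)$.

Stationarity says that $\sum_iw_ib_{ij}$ does not depend on $j$, so this sum is zero. For $\Pi_N=\sum_iw_i\delta_{\rho_i}$, this means that $\Pi_N^{r_j}[-1,c(r_j)]=\alpha$ for $j<N$.

Take increasing grids with dense union, and let $\Pi$ be a weak subsequential limit of the $\Pi_N$ on $[-1,1]$. For every grid point $r'$, the portmanteau theorem gives
$$\Pi^{r'}[-1,c(r'))\le\alpha\le\Pi^{r'}[-1,c(r')].$$
The map $r\mapsto\Pi^r$ is continuous in total variation. Letting $r'$ approach an arbitrary $r$ from each side, we obtain
$$\Pi^r[-1,c(r))=\Pi^r[-1,c(r)]=\alpha\qquad(|r|<1).\tag{15}$$

No mass has escaped to the endpoints. Indeed, (15) implies
$$\alpha\,\Pi\{1\}\le(1-\alpha)\int_{[-1,1)}\frac{I(\rho r)}{I(r)}\,\Pi(d\rho).$$
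As $r\uparrow1$ we have $I(r)\to\infty$, so the right side tends to zero by bounded convergence. The endpoint $-1$ is treated in the same way.

Finally, $\Pi$ charges every interval $(c(r),c(r')]$ with $r<r'$. Otherwise $\Pi^r$ and $\Pi^{r'}$ would both give mass $\alpha$ to $[-1,c(r)]$, although their ratio is strictly increasing. So the quantile in (15) is unique. By Fact 1(c), $h=(1-\rho^2)^{-(n-1)/2}\,\Pi$ has the required properties. □

4.5. *Proof of Theorem 4.* (a) Let $R=\{3,\dots,p\}$ and $D=(\bar x_R,S_{RR})$. Regress the first two coordinates on the others and an intercept. Multiply the true and estimated coefficient matrices by the square root of the design Gram matrix, which is a function of $D$.

Given $D$, this is the canonical model with $q=p-1$, $d=n-p+1$ and correlation $\rho_{12\cdot}$. Its posterior comes from a prior $\pi^D$, obtained by weighting $\pi$ with the likelihood of $D$ and integrating out $(\mu_R,\Sigma_{RR})$. The marginal density of $\pi^D$ is $m_\pi$. The residual matrix has determinant $|S|/|S_{RR}|$ and diagonal entries $|S_{(2)}|/|S_{RR}|$ and $|S_{(1)}|/|S_{RR}|$. Thus (6) says exactly that every $\pi^D$ satisfies Theorem 3(e). This proves sufficiency and identifies the posterior.

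Conversely, suppose $\pi$ is exact matching. The conditional coverage given $D$ does not involve $(\mu_R,\Sigma_{RR})$, for which $D$ is complete. So it equals $\alpha$ for almost every $D$, simultaneously for all rational $\alpha$ and a countable dense set of regression parameters. Continuity of the sampling law in total variation extends this to all regression parameters. Theorem 3 gives (6) for almost every $D$. Continuity of $m_\pi$ gives it for every $D$, with $a_1,a_2$ continuous.

(b) Put $k=(n-p)/2$ and $G=|S|^km_\pi$. Suppose $\pi$ is exact matching for all pairs in $E$. By (a), $G$ does not depend on $s_{ij}$ for $\{i,j\}\in E$.

Relabel so that $\{1,2\}\in E$ and $a_2>0$ on some open set. There, by (6), $G$ is a rational function of $s_{22}$ whose only pole is at $S_{2R}S_{RR}^{-1}S_{R2}$. On any open set, this location depends on every off-diagonal entry of $S_{(1)}$. Hence every pair in $E$ contains 1.

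It remains to bound $e=|E|$, and we may assume $e\ge2$. For each $\{1,j\}\in E$, the coefficient of $1/|S_{(j)}|$ in the corresponding formula (6) vanishes identically. Otherwise the preceding argument would show that every pair contains $j$. Let $V$ be the set of the $e+1$ indices occurring in $E$. Then $a=G|S_{(1)}|$ does not depend on $s_{ii}$ for $i\in V$.

Fix $\bar x$ and the entries of $S$ outside $V\times V$. Let $\tilde S$ be the Schur complement of $S_{V^cV^c}$, which ranges over all positive definite matrices of order $e+1$. As a function of $\tilde S$,
$$m_\pi\propto a(\tilde S)\,|\tilde S|^{-k}|\tilde S_{(1)}|^{-1}.$$
This function is the Laplace transform of a measure on positive definite matrices, namely the $V\times V$ blocks of $\Sigma^{-1}$. In particular it is decreasing in the matrix order. For any $\tilde S,\tilde S'$ there is a $c$ with $\tilde S+(N+c)I_{e+1}\ge\tilde S'+NI_{e+1}$ for all $N$. Letting $N\to\infty$ gives $a(\tilde S)\le a(\tilde S')$. So $a$ is constant in $\tilde S$.

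Now use $|\tilde S|^{-1/2}\propto\int e^{-z'\tilde Sz/2}dz$. It shows that $|\tilde S|^{-k}|\tilde S_{(1)}|^{-1}$ is proportional to the Laplace transform of the image of Lebesgue measure under $(z_l)\mapsto\sum_lz_lz_l'$. Here $n-p$ of the vectors are unrestricted, and two more have first coordinate zero. These matrices have rank at most $n-p+2$. By uniqueness of Laplace transforms they must be positive definite almost everywhere, so $e+1\le n-p+2$.

For sufficiency, let all pairs in $E$ contain 1, with $e\le n-p+1$. In $\mathbb R^p$ take $n-p$ unrestricted vectors, two vectors with first coordinate zero, and $p-e-1$ vectors supported on $V^c$. Almost every such family spans $\mathbb R^p$. Let $M$ be the image of Lebesgue measure under $\Omega=\sum_lz_lz_l'$, and put $\Sigma=\Omega^{-1}$. The prior $d\mu\,|\Omega|^{-(n-1)/2}M(d\Omega)$ has
$$m\propto|S|^{-k}\,|S_{(1)}|^{-1}\,|S_{V^cV^c}|^{-(p-e-1)/2}.$$
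This has the form required by (a) for every pair in $E$. □
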